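# A Generalized Theory of Spin Diffusion with a Uniform Error Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a generalization of the spin diffusion equation for the high temperature unitary Fermi gas whose error is controlled all the way from diffusive to ballistic motion. The theory is a closed set of integral equations for a few fields. With at most five fields its solution differs from that of the full linearized Boltzmann equation by less than 3.2% of the initial perturbation. This holds for all times, densities, trapping potentials and initial states. If the theory is adjusted to give the exact diffusion constant, the bound is 6.4%. We also obtain the integrated relaxation time of the spin dipole in a harmonic trap from the Boltzmann equation. The result is a closed formula, valid at large collision rate uniformly in the aspect ratio. Spin hydrodynamics misses this time by a factor that is unbounded in elongated traps.

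## I. Introduction

In a trapped gas the mean free path is short at the center of the cloud and arbitrarily long at its edge. A theory of diffusion in such a system has to cover all Knudsen numbers at once. Correct dense and dilute limits are not sufficient, because the region between them can control the relaxation of the whole cloud.

The problem arises in the spin transport experiment of Sommer et al. [1]. Bruun and Pethick [2] showed that the diffusion equation overestimates the observed decay rate by an order of magnitude. They removed the discrepancy with a transverse cutoff estimated from the mean free path. Goulko, Chevy and Lobo [3] treated very elongated traps using a formal expansion of the Boltzmann equation and simulations, and found a spin conductance that is logarithmic in the collision rate. Schäfer [4] proposed spin hydrodynamics, a two-fluid theory that reproduces Fick's law and the ballistic sloshing mode. His simulations gave a reduced decay constant $\Gamma_{red}=11\pm1$ for two different aspect ratios. None of these treatments comes with an error bound. Recent model reductions of the Boltzmann equation control the error order by order in the Knudsen number [5], which does not cover the corona. Recent measurements avoid the corona by using a box potential [6].

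In this work we prove two results. The first is a generalized diffusion theory with an explicit error bound that does not depend on time, density or geometry. The collision model we use is of the type introduced by Gross and Jackson and by Cercignani [7,8]. The new element is the bound on its solutions, together with explicit constants for the unitary gas. The second result is a formula for $\Gamma_{red}$ that follows from the untruncated collision operator. It proves the cutoff prescription of [2] and the logarithm of [3] to leading order, and it determines the crossover to three-dimensional diffusion. Throughout we consider linear response in a balanced, non-degenerate gas.

In Sect. II we bound the spectrum of the collision operator. The generalized diffusion equations are derived in Sect. III, and their accuracy is established in Sect. IV. The result for a harmonic trap is discussed in Sect. V and proved in Sects. VI and VII. Sect. VIII contains an outlook.

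## II. Kinetic theory and the collision spectrum

We set $\hbar=m=T=1$. The equilibrium density is $n=n(0)e^{-V}$, where $V$ is smooth and bounded below. Periodic boxes are also allowed. We write $f_{\uparrow,\downarrow}=\frac n2\,\phi(v)(1\pm h)$, where $\phi$ is the normalized Maxwellian, and denote the average over $\phi$ by $\langle\cdot\rangle$. The polarization is $P=\langle h\rangle$ and the spin velocity is $\vec w=\langle\vec vh\rangle$.

The cross section is $16\pi/|\vec v-\vec v'|^2$. Since it is isotropic, the contributions of the two outgoing particles cancel in the spin channel [3]. The linearized Boltzmann equation is

$$
\partial_th+Ah+Ch=0,\qquad A=\vec v\cdot\vec\nabla-\vec\nabla V\cdot\vec\nabla_v,\qquad C=\gamma(x)L, \tag{1}
$$

with $\gamma=8\pi n$ and

$$
Lh=\int d^3v'\,\phi(v')\,\frac{h(v)-h(v')}{|\vec v-\vec v'|}\equiv Uh-Kh,\qquad U(v)=\frac{{\rm erf}(v/\sqrt2)}{v}. \tag{2}
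$$

We use the scalar product $(g,h)=\int d^3x\,n\langle gh\rangle$. Then $\frac12\|h\|^2$ is the free energy of the perturbation, and $\int n(P^2+w^2)\le\|h\|^2$. The operator $A$ is skew-adjoint, and $C$ is bounded and non-negative. The Chapman–Enskog diffusion constant is

$$
D=c_D/\gamma,\qquad c_D=\langle v_z\chi_z\rangle,\qquad L\vec\chi=\vec v. \tag{3}
$$

The approximation $\vec\chi\propto\vec v$ gives the familiar value $D\simeq3/(16\sqrt\pi\,n)$ [9]. We will use the exact $c_D$.

The kernel of $K$ is the Coulomb kernel in velocity space, which is positive definite. Consider

$$
K\psi_j=\kappa_jU\psi_j,\qquad\langle U\psi_i\psi_j\rangle=\delta_{ij}. \tag{4}
$$

Applying the velocity Laplacian, we find that $\Psi=U\psi_j$ solves $-\kappa_j\Delta\Psi=W\Psi$, where

$$
W=\frac{4\pi\phi}{U},\qquad \frac1W=\frac{e^{v^2/2}}{v}\int_0^vdt\,e^{-t^2/2}=\sum_{k\ge0}\frac{v^{2k}}{(2k+1)!!}. \tag{5}
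$$

Since $W$ decays rapidly, this is a compact eigenvalue problem. The $\psi_j$ are complete, and the $\kappa_j$ are the max-min values of $\int W\Psi^2/\int|\nabla\Psi|^2$. We have $1=\kappa_0>\kappa_1\ge\ldots>0$, with $\psi_0$ constant, and

$$
\langle hLh\rangle=\sum_j(1-\kappa_j)\,a_j^2,\qquad a_j=\langle U\psi_jh\rangle. \tag{6}
$$

To bound the eigenvalues we compare $W$ with $W_F=10/(5+2v^2)^2$. By Fock's stereographic projection [10], the equation $-\Delta\Psi=\ell\,W_F\Psi$ has eigenvalues $\ell=4\nu^2-1$ with multiplicity $\nu^2$, for $\nu=1,2,\ldots$. Set $y=v^2$ and keep five terms of the series in equ. (5). This gives

$$
225\left(\frac{21}{5W}-\frac1{W_F}\right)\ge y^4+9y^3-27y^2-135y+\frac{765}2\ge\left(y-\frac{11}4\right)^2\left(y^2+\frac{29}2y+45\right)\ge0, \tag{7}
$$

where the second inequality holds coefficient by coefficient. Thus $W\le\frac{21}5W_F$. The max-min principle now shows that for every $N\ge1$ at most $M_N$ eigenvalues exceed $\kappa_*$, where

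$$
M_N=\frac{N(N+1)(2N+1)}6,\qquad\kappa_*=\frac{21}{5(2N+1)(2N+3)}. \tag{8}
$$

In particular $\kappa_1\le7/25$. Define $\langle gL^{-1}g\rangle=\sup_h[2\langle gh\rangle-\langle hLh\rangle]$. Equ. (6) implies

$$
\langle hLh\rangle\le\langle Uh^2\rangle,\qquad\langle gL^{-1}g\rangle\le\tfrac{25}{18}\langle g^2/U\rangle\quad\text{if }\langle g\rangle=0. \tag{9}
$$

We will also need the fact that $\vec\chi$ and its gradient grow at most polynomially. This follows from $U\vec\chi=\vec v+K\vec\chi$ and $1/U\lesssim1+v$. Indeed, $\phi\vec\chi\in L^1\cap L^2$, so its Coulomb potential $K\vec\chi$ is bounded. Then $\phi\vec\chi$ is bounded, and therefore so is the gradient of $K\vec\chi$.

## III. Nonlocal spin diffusion

Fix $N$, and let $I$ be the set of modes with $\kappa_j>\kappa_*$. We keep these modes exactly, and replace $1-\kappa_j$ for all other modes by a single number $\theta\in[1-\kappa_*,1]$. The resulting operator is

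$$
L'h=\theta Uh-U\sum_{j\in I}(\theta-1+\kappa_j)\,a_j\psi_j. \tag{10}
$$

It is rotationally invariant, symmetric and non-negative, and it annihilates constants. The model therefore conserves spin and satisfies the H-theorem. Let $h'$ be the solution of equ. (1) with $C$ replaced by $C'=\gamma L'$, and with initial value $h_0$.

The velocity dependence can now be eliminated by integrating along orbits, as in Peierls' treatment of neutron transport [11]. Let $(x_u,v_u)$ be the point that reaches $(x,v)$ after a time $u$ of collisionless motion, and set $\tau_u=\theta\int_0^udu'\,\gamma(x_{u'})U(v_{u'})$. Then

$$
h'=e^{-\tau_t}h_0(x_t,v_t)+\sum_{j\in I}\frac{\theta-1+\kappa_j}{\theta}\int_0^tdu\,\dot\tau_u\,e^{-\tau_u}\,\psi_j(v_u)\,a_j(x_u,t-u). \tag{11}
$$

Inserting this expression into $a_i=\langle U\psi_ih'\rangle$ gives a closed Volterra system for at most $M_N$ fields $a_i(x,t)$. These are the generalized diffusion equations. The polarization and the spin current follow from equ. (11) by quadrature.

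For $N=1$ there is a single field $p=\langle Uh'\rangle/\langle U\rangle$, which obeys

$$
\langle U\rangle\,p(x,t)=\left\langle U\left[e^{-\tau_t}h_0(x_t,v_t)+\int_0^tdu\,\dot\tau_u\,e^{-\tau_u}p(x_u,t-u)\right]\right\rangle. \tag{12}
$$

In a harmonic trap the orbits are trigonometric functions, so the kernel is explicit. For $N=2$ there are at most five fields.

For $\gamma\to0$ equ. (11) is the exact ballistic solution for every initial state. In the dense limit the Chapman–Enskog expansion gives Fick's law with $D'=c_D'/\gamma$, where

$$
c_D'=\sum_{j\in I,\,j\ne0}\frac{\langle v_z\psi_j\rangle^2}{1-\kappa_j}+\frac1\theta\sum_{j\notin I}\langle v_z\psi_j\rangle^2. \tag{13}
$$

The exact $c_D$ is obtained by replacing $\theta$ with $1-\kappa_j$ inside the last sum. There is therefore a value $\theta_D\in[1-\kappa_*,1]$, a weighted harmonic mean of the $1-\kappa_j$, for which $D'=D$. With this choice both limits are exact.

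## IV. Accuracy between the diffusive and ballistic limits

Define

$$
r=\max\left(\frac1\theta,\frac{\theta}{1-\kappa_*}\right),\qquad\epsilon=r^{1/2}-r^{-1/2}. \tag{14}
$$

For a function $f$ that is even in $\vec v$, let $R(s)=(f,(s+A+C)^{-1}f)$ be the Laplace transform of its relaxation function. Let $R'(s)$ be the same quantity for $C'$.

**Theorem 1.** *For every potential, every density, every $h_0$ of finite norm and every $t\ge0$,*

$$
\|h(t)-h'(t)\|\le\frac\epsilon2\left(\|h_0\|^2-\|h(t)\|^2\right)^{1/2}\le\frac\epsilon2\,\|h_0\|. \tag{15}
$$

*For every even $f\neq 0$ and every $s>0$,*

$$
r^{-1}\le R(s)/R'(s)\le r. \tag{16}
$$

Equ. (15) controls the time dependence of all observables that are bounded in the free energy norm. Equ. (16) controls the relative error of relaxation times, however long they are. The best bound is obtained for $\theta=\sqrt{1-\kappa_*}$, and any allowed $\theta$ satisfies $\epsilon\le\kappa_*/\sqrt{1-\kappa_*}$. The values, rounded up, are as follows.

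| $N$ | fields (at most) | $\kappa_*$ | $\epsilon/2$, best $\theta$ | $r$, best $\theta$ | $\epsilon/2$, $\theta=\theta_D$ |
|---|---|---|---|---|---|
| 1 | 1 | 7/25 | 8.3% | 1.18 | 16.5% |
| 2 | 5 | 3/25 | 3.2% | 1.07 | 6.4% |
| 3 | 14 | 1/15 | 1.8% | 1.04 | 3.5% |
| 4 | 30 | 7/165 | 1.1% | 1.03 | 2.2% |

At large $N$ the bound decreases as $M_N^{-2/3}$.

To prove the theorem, note that the quadratic forms of $L$ and $L'$ are both diagonal in the $a_j$. The ratio of their coefficients lies in $[r^{-1},r]$. The Cauchy–Schwarz inequality gives

$$
r^{-1}C'\le C\le rC',\qquad|(g,(C'-C)h)|\le\epsilon\,(g,C'g)^{1/2}(h,Ch)^{1/2}. \tag{17}
$$

The factor $\gamma(x)$ is common to both operators, which is why the density and the geometry drop out.

Let $g(u)=e^{u(A-C')}g_0$ be a solution of the adjoint model equation. Duhamel's formula reads

$$
(g_0,h(t)-h'(t))=\int_0^tdu\,\big(g(t-u),(C'-C)h(u)\big).
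$$

Because $A$ is skew, the total dissipation is bounded by the initial free energy,

$$
\int_0^tdu\,(h,Ch)=\tfrac12\left(\|h_0\|^2-\|h(t)\|^2\right),\qquad\int_0^tdu\,(g,C'g)\le\tfrac12\|g_0\|^2.
$$

We insert equ. (17), apply the Cauchy–Schwarz inequality in $u$, and maximize over $\|g_0\|=1$. This proves equ. (15).

For equ. (16) we use a pair of variational principles of the kind known in kinetic theory and for non-reversible Markov processes [12,13]. Let $B=s+C$ and $\|g\|_B^2=(g,Bg)$. Split $(A+B)^{-1}f$ into parts $e_*$ and $o_*$ that are even and odd in $\vec v$. The operator $A$ reverses parity and $B$ preserves it, so

$$
Be_*+Ao_*=f,\qquad Bo_*+Ae_*=0,\qquad R=\|e_*\|_B^2+\|o_*\|_B^2.
$$

For any even $e$ and odd $o$ in the domain of $A$ we then have

$$
2(f,e)-(e,Be)-(Ae,B^{-1}Ae)\;\le\;R(s)\;\le\;(o,Bo)+\big(f-Ao,B^{-1}(f-Ao)\big). \tag{18}
$$

Indeed, the left side equals $R-\|e-e_*\|_B^2-\|B^{-1}Ae+o_*\|_B^2$, and the right side equals $R+\|o-o_*\|_B^2+\|B^{-1}(f-Ao)-e_*\|_B^2$. In particular $R$ is the maximum of the left side. Replacing $C$ by $C'$ changes its quadratic part by at most a factor $r$. This proves equ. (16).

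A local hyperbolic closure cannot satisfy a bound like equ. (15) with a small constant. Take $V=0$, $h_0=\cos kx$ and $\gamma\to0$. The exact amplitude of $P$ is $e^{-k^2t^2/2}$. Suppose that the closure reduces to $\partial_tu+Q\,\partial_xu=0$, where $Q$ is a finite diagonalizable matrix with real eigenvalues. Its amplitude is then a finite sum of undamped oscillations, and it returns arbitrarily close to one. The worst-case error is therefore at least 100%. Spin hydrodynamics, which gives $\cos kt$, is an example. This failure to describe phase mixing is well known in plasma physics [14].

## V. Spin relaxation in a trapped gas

Consider a harmonic trap with $\omega_\perp=1$ and $\omega_z=\lambda\le1$. A small relative displacement of the two clouds corresponds to $h_0\propto z$. Let $d(t)=(z,h(t))$ be the spin dipole moment. We define the decay rate $\Gamma$ and the reduced decay constant by

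$$
\frac1\Gamma=\lim_{s\to0^+}\int_0^\infty dt\,e^{-st}\,\frac{d(t)}{d(0)},\qquad\Gamma=\frac{D(0)}{l_z^2}\,\Gamma_{red},\qquad l_i^2=\frac{2T}{m\omega_i^2}. \tag{19}
$$

For exponential decay this is the quantity used in [1,2,4], but the definition does not assume exponential decay. All estimates below hold for both the upper and the lower limit as $s\to0$. By equ. (16), the five-field theory gives $\Gamma_{red}$ to within 7% at every density and aspect ratio.

At large collision rate we can give the answer in closed form. Let $\Gamma_0=T/(mD(0))$ be the drag rate at the trap center, and let $\Lambda=\ln(\Gamma_0/\omega_\perp)$.

**Theorem 2.** *For the Boltzmann equation (1), as $\Lambda\to\infty$ and uniformly in $0<\lambda\le1$,*

$$
\Gamma_{red}=\frac{4\sqrt2}{\mathcal N(\lambda)+\dfrac2\Lambda\,S\big(\lambda\sqrt{2\Lambda}\big)}\left[1+O\!\left(\frac{\ln\Lambda}\Lambda\right)\right], \tag{20}
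$$

*where*

$$
\mathcal N(\lambda)=\int_0^1\frac{\lambda^2c^2\,dc}{1-c^2+\lambda^2c^2},\qquad S(y)=\frac1{\sqrt\pi}\int_0^\infty dq\,e^{-q^2}(yq)^2\,\frac{K_1(yq)}{I_1(yq)}. \tag{21}
$$

Here $K_1$ and $I_1$ are modified Bessel functions, and $0<S\le S(0)=1$. The function $\mathcal N$ is the depolarization factor of a prolate spheroid. It satisfies $\mathcal N\ge\lambda^2/3$, and $\mathcal N\simeq\lambda^2[\ln(2/\lambda)-1]$ for small $\lambda$.

The two terms in equ. (20) act as resistances in series. The first is the spreading resistance of an unbounded diffusive medium. The second is due to the finite radius $r_0=l_\perp\sqrt\Lambda$ of the collisional region. There are two regimes:

- For $\Lambda\mathcal N\ll1$ we find $\Gamma_{red}\simeq2\sqrt2\,\Lambda$. This is independent of $\lambda$, as observed in [1], but it depends on the density, as anticipated in [2,3].
- For $\Lambda\mathcal N\gg1$ we recover the diffusion equation, for which $\Gamma_{red}=4\sqrt2/\mathcal N$.

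At small $\lambda$ the crossover occurs at $r_0^2\sim l_z^2/\ln(1/\lambda)$, logarithmically earlier than the estimate $r_0\sim l_z$ of [2]. In particular $\Gamma_{red}$ is not a universal number. In the experiment $r_0^2/l_\perp^2$ lies roughly between 3 and 6 [2]. The error term in equ. (20) need not be small there, and a quantitative analysis should be based on Theorem 1.

From now on we use $\zeta=\lambda z$ and the measure $d^2\rho\,d\zeta$, while $\vec\nabla=(\vec\nabla_\perp,\lambda\partial_\zeta)$ remains the physical gradient. We rescale the density to $n=e^{-(\rho^2+\zeta^2)/2}$, so that $C=c_D\Gamma_0\,nL$. With $f=\lambda\zeta=-Av_z$, equ. (19) becomes

$$
\Gamma_{red}=2(2\pi)^{3/2}\,\Gamma_0/R(0^+). \tag{22}
$$

It is instructive to compute the same quantity in spin hydrodynamics [4]. The linearized equations are

$$
\partial_tP+n^{-1}\vec\nabla\cdot(n\vec w)=0,\qquad\partial_t\vec w+\vec\nabla P=-\Gamma_0n\,\vec w. \tag{23}
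$$

Equ. (18) applies with $e=P$ and $o=\vec w$. We take $P$ smooth and compactly supported, and $n\vec w=\vec J-n\hat z$ with $\vec J$ smooth, compactly supported and divergence free. Then $f-Ao=0$, and as $s\to0$

$$
\int\left[2n\,\partial_zP-|\nabla P|^2/\Gamma_0\right]\le R(0^+)\le\Gamma_0\int|\vec J-n\hat z|^2.
$$

By the Helmholtz decomposition both sides have the same extremal value $\Gamma_0E_\infty$, where $E_\infty$ is the squared norm of the gradient part of $n\hat z$. The Fourier transform of $n$ is isotropic in the scaled variables, and $\int n^2=\pi^{3/2}$. The angular average of $k_z^2/k^2$ then gives $E_\infty=\pi^{3/2}\mathcal N$.

Spin hydrodynamics therefore yields $\Gamma_{red}=4\sqrt2/\mathcal N$ at *every* density, exactly as the diffusion equation does. At fixed large $\Lambda$ this exceeds the Boltzmann result by a factor that diverges as $\lambda\to0$. The values for $\lambda=0.4$ and $0.25$ are about 42 and 75. They do not contradict the value $11\pm1$ of [4], which comes from an exponential fit over a finite time, on a finite grid, and for a different initial profile. They do show that the relaxation term in equ. (23) leaves the integrated spin current in the corona uncorrected.

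## VI. Diffusion with a transverse cutoff

The proof of Theorem 2 compares the Boltzmann equation with diffusion in a cylinder $\rho<a$, where $a$ is large. The constants implied by $\lesssim$ and $O(\cdot)$ are independent of $\lambda$, $a$ and $\Gamma_0$. Let $P$ be the solution, odd in $z$, of $\nabla^2P=\partial_zn$ with $\partial_\rho P=0$ at $\rho=a$. Define

$$
E(a)=\int_{\rho<a}|\nabla P|^2=\int_{\rho<a}n\,\partial_zP. \tag{24}
$$

**The vector potential.** The field $\vec J=n\hat z-\vec\nabla P$ is divergence free and tangential to the wall. It can be written as $\vec J=\vec\nabla\times\vec Y$ with $\vec Y=\rho\,\Phi\,\hat e_\varphi$. Taking the curl gives $-\nabla^2\vec Y=\rho n\,\hat e_\varphi$, or

$$
-(\Delta_4+\lambda^2\partial_\zeta^2)\Phi=n,\qquad\Phi(a,\zeta)=0,\qquad\Delta_4=\partial_\rho^2+3\rho^{-1}\partial_\rho. \tag{25}
$$

Since $\vec J$ is orthogonal to $\vec\nabla P$, we have $E(a)=\int_{\rho<a}(n^2-\rho^2n\Phi)$.

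The solution of equ. (25) is $\Phi=\int_0^\infty dt\,u(\rho,t)G_t(\zeta)$. Here $u=e^{t\Delta_4}e^{-\rho^2/2}\ge0$ obeys the Dirichlet condition, and $G_t=\sigma^{-1}e^{-\zeta^2/2\sigma^2}$ with $\sigma^2=1+2\lambda^2t$. The functions $\Phi_0=\int dt\,u$ and $\Phi_1=\int dt\,tu$ satisfy $-\Delta_4\Phi_0=e^{-\rho^2/2}$ and $-\Delta_4\Phi_1=\Phi_0$. Radial integration gives

$$
0\le\Phi\le\Phi_0\le\min\left(\tfrac12,\ \rho^{-2}-a^{-2}\right),\qquad\Phi_1\le\tfrac12\ln(a/\rho). \tag{26}
$$

We also have $\Phi^2\le\Phi_0\int dt\,uG_t^2$ and $\int d\zeta\,(1+\zeta^2)G_t^2\lesssim1+\lambda^2t$. Therefore

$$
\int d\zeta\,(1+\zeta^2)\Phi^2\lesssim\Phi_0(\Phi_0+\lambda^2\Phi_1). \tag{27}
$$

**Evaluation of $E(a)$.** We Fourier transform in $\zeta$, with conjugate variable $q$ and $k=\lambda|q|$. The radial Green function for $\rho\Phi$ is

$$
I_1(k\rho_<)K_1(k\rho_>)-I_1(k\rho)I_1(k\rho')\,K_1(ka)/I_1(ka).
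$$

In the first term, and in $\int n^2$, we extend the integrals to all space. This costs $O(e^{-a^2/2})$, because $\rho^2\Phi\le1$ also holds for $a=\infty$. We get

$$
E(a)=E_\infty+2\pi\int dq\,e^{-q^2}\frac{K_1(ka)}{I_1(ka)}\,\beta(k)^2+O(e^{-a^2/2}),\qquad\beta=\int_0^ad\rho\,\rho^2e^{-\rho^2/2}I_1(k\rho).
$$

For $a=\infty$ the last integral is $ke^{k^2/2}$. Hence $\beta=k[1+O(k^2)+O(e^{-a})]$ for $k\le1$. For $k\ge1$ we have $\beta\lesssim a^3e^{ka-a}$ and $K_1/I_1\lesssim e^{-2ka}$, so this range is exponentially small in $a$. The functions $x^2K_1/I_1$ and $x^4K_1/I_1$ are bounded. Replacing $\beta$ by $k$ therefore gives

$$
E(a)=\pi^{3/2}\left[\mathcal N+\frac4{a^2}S(\lambda a)\right]+O(a^{-4}). \tag{28}
$$

We note two consequences. First, $E(a)\gtrsim\lambda^2+a^{-2}$, as one sees by considering $\lambda a\le1$ and $\lambda a>1$ separately. Second, the relation $(K_1/I_1)'=-1/(xI_1^2)$ shows that the square bracket has derivative $O(a^{-3})$ with respect to $a$.

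**The field at the wall.** Let $g(\zeta)=\partial_zP(a,\zeta)$. Green's identity with the function $I_0(k\rho)$ gives

$$
\hat g(q)=F(k)\,e^{-q^2/2},\qquad F(k)=\frac{\int_0^ad\rho\,\rho\,I_0(k\rho)\,e^{-\rho^2/2}}{\int_0^ad\rho\,\rho\,I_0(k\rho)}.
$$

This is the average of a decreasing function with an increasing weight, so $0\le F(k)\le F(0)\le2/a^2$. The logarithmic derivatives of the numerator and the denominator both lie in $[0,a]$, so $|F'|\le aF$. It follows that

$$
\sup|g|\lesssim a^{-2},\qquad\int d\zeta\,g^2\lesssim a^{-4},\qquad\int d\zeta\,\zeta^2g^2\lesssim a^{-2}. \tag{29}
$$

## VII. Bounds on the relaxation time

We now construct trial functions for equ. (18). They do not depend on $s$. We can therefore bound $B^{-1}$ by $C^{-1}$, in the sense of equ. (9), and then let $s\to0$.

### A. Lower bound

Set $a^2=2\Lambda$. Inside the cylinder we take $e=\Gamma_0P$. Outside we want $e$ to be nearly constant along orbits. To achieve this we evaluate $P$ at the axial position that the particle has at its outer transverse turning point. For $\rho>a$ let

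$$
e=\Gamma_0P(a,\zeta_\delta),\qquad\zeta_\delta=\zeta\cos\lambda\delta+v_z\sin\lambda\delta,\qquad\delta=\xi\,\vartheta,
$$

$$
\vartheta=\frac12\arctan\frac{2\vec\rho\cdot\vec v_\perp}{|\rho^2-v_\perp^2|},\qquad\xi=\min\left(1,\frac{\rho^2-a^2}2\right). \tag{30}
$$

The function $e$ is even in $\vec v$ and continuous at $\rho=a$. We have $|\vartheta|\le\min(\pi/4,\,v_\perp/\rho)$.

Along an orbit the vector $(\rho^2-v_\perp^2,\ 2\vec\rho\cdot\vec v_\perp)$ rotates with angular velocity $-2$. Hence $A\vartheta=-{\rm sgn}(\rho^2-v_\perp^2)$, and

$$
|1+A\delta|\le(1+v_\perp^2)\,\mathbf 1_{a^2<\rho^2<a^2+2}+2\cdot\mathbf 1_{v_\perp>\rho}. \tag{31}
$$

For $\rho>a$ the derivative of $e$ along the orbit is

$$
Ae=\Gamma_0(1+A\delta)\,v_\delta\,g(\zeta_\delta),\qquad v_\delta=v_z\cos\lambda\delta-\zeta\sin\lambda\delta.
$$

Since $(f,e)=(v_z,Ae)$ and $C$ is local in space, the left side of equ. (18) splits into an interior and an exterior part. In the interior $Ce=0$ and $Ae=\Gamma_0\vec v\cdot\vec\nabla P$. By equ. (3) and (24) the interior contributes exactly $\Gamma_0E(a)$. The exterior contains three terms.

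(i) To estimate $(Ae,C^{-1}Ae)$ we apply equ. (9) to the odd function $Ae$. At fixed $v_z$ we change variables from $\zeta$ to $\zeta_\delta$, using $v_\delta=v_z/\cos\lambda\delta-\zeta_\delta\tan\lambda\delta$ and $|\lambda\delta|\le\pi/4$. Equ. (29) gives

$$
\int d\zeta\,dv_z\,e^{-v_z^2/2}(1+|v_z|)\,v_\delta^2\,g(\zeta_\delta)^2\lesssim a^{-4}+\delta^2a^{-2}\lesssim a^{-4}(1+v_\perp^2).
$$

It remains to integrate over $\vec\rho$ and $\vec v_\perp$. By equ. (31), the integrand is supported on a shell of area $2\pi$ and a disk of area $\pi v_\perp^2$. It is bounded by a polynomial in $v_\perp$ times the Maxwellian. The term is therefore $O(\Gamma_0a^{-4})$.

(ii) In $(e,Ce)$ we may subtract the velocity independent function $\Gamma_0P(a,\zeta)$ from $e$. The difference is bounded by $\Gamma_0\sup|g|\,(|v_z|+|\zeta|)$. Since $\int_{\rho>a}n^2\lesssim e^{-a^2}=\Gamma_0^{-2}$, this term is also $O(\Gamma_0a^{-4})$.

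(iii) The linear term satisfies $2|(v_z,Ae)|\le(v_z,Cv_z)+(Ae,C^{-1}Ae)$, with all integrals restricted to $\rho>a$. The first of these is $O(\Gamma_0e^{-a^2})$, and the second was bounded in (i).

We conclude that

$$
\liminf_{s\to0}R(s)/\Gamma_0\ge E\big(\sqrt{2\Lambda}\big)-O(\Lambda^{-2}). \tag{32}
$$

### B. Upper bound

We use the fields $\vec J$, $\vec Y$ and $\Phi$ for a slightly smaller radius $b$, given by $b^2=2\Lambda-6\ln\Lambda$. The first step is to confine the current to the collisional region. Define

$$
y=\frac{b^2-\rho^2}2,\qquad\mu=1+\zeta^2,\qquad\eta=\eta_0(y/\mu),\qquad\vec J_c=\vec\nabla\times(\eta\vec Y).
$$

Here $\eta_0$ is a fixed smooth function that rises from 0 to 1 on the interval $[1,2]$. On the support of $\eta$ we have $\rho^2+\zeta^2\le b^2$, so $n\ge e^{-b^2/2}$ and $|\nabla V|\le b$. Wherever $\eta\ne1$ we have $V>b^2/8-1/2$.

The field $\vec J_c-\vec J$ is orthogonal to $\vec\nabla P$. Its vector potential $(\eta-1)\vec Y$ is divergence free and vanishes at the wall. Integration by parts gives

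$$
\int|\vec J_c-n\hat z|^2=E(b)+\int_{\rho>b}n^2+\int_{\rho<b}(1-\eta)^2\rho^2n\Phi+\int|\nabla\eta|^2\rho^2\Phi^2. \tag{33}
$$

The second and third terms are $O(be^{-b^2/8})$. On the support of $\nabla\eta$ we have $1\le\mu\le y\le2\mu$, so $|\nabla\eta|^2\lesssim b^2\mu/y^3$. By equ. (27) the last term is at most a constant times

$$
b^2\int_1^{b^2/2}\frac{dy}{y^3}\,\rho^2\Phi_0(\Phi_0+\lambda^2\Phi_1)\lesssim\frac{\ln b}{b^2}\left(\frac1{b^2}+\lambda^2\right). \tag{34}
$$

For $\rho\ge b/2$ this follows from $\Phi_0\lesssim y/b^4$ and $\Phi_1\lesssim y/b^2$. For $\rho<b/2$ we use $y\gtrsim b^2$, $\rho^2\Phi_0\le1$, and equ. (26).

The odd trial function is $o=\Omega-v_z$, with

$$
\Omega=\frac{\vec\chi\cdot\vec J_c}{c_Dn}+\eta\left(v_z-\frac{\chi_z}{c_D}\right). \tag{35}
$$

It is a Chapman–Enskog distribution in the core and a uniform drift in the corona. We can also write

$$
o=\frac{\vec\chi\cdot(\vec J_c-n\hat z)}{c_Dn}+(1-\eta)\left(\frac{\chi_z}{c_D}-v_z\right).
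$$

The two pieces are orthogonal with respect to $L$, because $L\vec\chi=\vec v$. Hence

$$
(o,Co)=\Gamma_0\int|\vec J_c-n\hat z|^2+O\left(\Gamma_0\int(1-\eta)^2n^2\right), \tag{36}
$$

and the remainder is exponentially small in $b^2$.

Next we consider $f-Ao=-A\Omega$. Since $n\langle\vec v\,\Omega\rangle=\vec J_c$, we have $\langle A\Omega\rangle=n^{-1}\vec\nabla\cdot\vec J_c=0$, and equ. (9) applies. Using the polynomial bounds on $\vec\chi$, we get

$$
(A\Omega,C^{-1}A\Omega)\lesssim\Gamma_0^{-1}\left[e^{b^2}\int\left(|\nabla\vec J_c|^2+b^2|\vec J_c|^2\right)+b^5\right]. \tag{37}
$$

On a convex domain the $L^2$ norm of the Hessian of a function that vanishes on the boundary is bounded by the $L^2$ norm of its Laplacian [15]. We apply this to the Cartesian components of $\vec Y$, together with the Poincaré inequality on the cross section. The $L^2$ norms of $\vec Y$ and of its first and second derivatives are then $O(b^2)$, $O(b)$ and $O(1)$.

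The $j$-th derivatives of $\eta$ are $O(b^j)$, so the integral in equ. (37) is $O(b^8)$. Since $e^{b^2}=\Gamma_0^2\Lambda^{-6}$, the whole expression is $O(\Gamma_0\Lambda^{-2})$. Collecting equ. (33)–(37), we obtain

$$
\limsup_{s\to0}R(s)/\Gamma_0\le E(b)+O\left(\frac{\ln\Lambda}\Lambda\left(\frac1\Lambda+\lambda^2\right)\right). \tag{38}
$$

By the remarks following equ. (28), $E(b)$ and $E(\sqrt{2\Lambda})$ differ by $O(\Lambda^{-2}\ln\Lambda)$, and both are $\gtrsim\lambda^2+\Lambda^{-1}$. Equ. (32) and (38) therefore give

$$
R(0^+)=\Gamma_0\,E\big(\sqrt{2\Lambda}\big)\left[1+O(\Lambda^{-1}\ln\Lambda)\right].
$$

Inserting equ. (28) into equ. (22) completes the proof of Theorem 2.

The only properties of $L$ that entered are its symmetries, equ. (9), and the polynomial bounds on $\vec\chi$. The operator $L'$ shares them. With $\theta=\theta_D$, every member of the hierarchy in Sect. III therefore obeys equ. (20), including the scalar equation (12).

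## VIII. Conclusions and outlook

We have derived generalized diffusion equations that approximate linearized spin transport in the high temperature unitary gas with a guaranteed error of a few percent. The error bound is independent of time, trap and Knudsen number, and it can be made arbitrarily small by adding fields. The price is that the equations are nonlocal, which cannot be avoided within hyperbolic moment closures. We have also determined the integrated dipole relaxation time at large collision rate for all prolate axially symmetric traps. The relevant cutoff radius follows from the Boltzmann equation, and the reduced decay constant depends on both the density and the aspect ratio.

Several extensions suggest themselves. First, we have not solved the five-field equations numerically. Doing so for the parameters of [1] would test kinetic theory with a known closure error. Second, it would be useful to determine the subleading terms in equ. (20), which matter at experimental collision rates. Finally, the proof of Theorem 1 requires only the comparison of quadratic forms in equ. (17). An analogous spectral bound for a degenerate or polarized gas would extend the error estimate to those systems.
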